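\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\runin}[1]{\paragraph{\normalfont\itshape #1}}
\title{Stiff Configurations And Equality In The Covering Bound\\
For Spherical Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A spherical $(2m-1)$-design is $m$-stiff if it lies on $m$ parallel
hyperplanes, the smallest possible number. These are exactly the designs of odd
strength that attain the Fazekas--Levenshtein bound on the covering radius. We
prove the conjecture of Bannai, Kurihara, and Nozaki that no $m$-stiff
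configuration exists in $S^{n-1}$ when $n\geq3$ and $m\geq6$. This completes the
list of pairs $(n,m)$ that occur and shows that the covering bound is strict at
every strength greater than nine. In projective spaces, we prove that the bound
is strict once the strength exceeds an absolute constant. A polynomial minorant
forces an extremal design to realize a formal distribution computed from the
parameters. We decide when this distribution is rational by studying its nodes
$2$-adically and $3$-adically, uniformly in the dimension.
\end{abstract}

\section{Introduction}

A design of large strength cannot leave a large hole on the sphere. Fazekas and
Levenshtein \cite{FL} made this precise: a spherical $(2m-1)$-design has covering
radius at most $\arccos t$, where $t$ is the largest zero of the Gegenbauer
polynomial of degree $m$. For which dimensions and strengths does some design
have a hole of exactly this size?

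Equality means that the design lies on $m$ parallel hyperplanes. Borodachov
\cite{Bor} calls such designs \emph{$m$-stiff}. On the circle, the regular
$2m$-gon is $m$-stiff for every $m$. Bannai, Kurihara, and Nozaki \cite{BKN}
conjectured that on all other spheres $m$ is at most five. We prove their
conjecture.

The problem has a parallel in Zabokritskiy's treatment of ball discrepancy in Hamming
spaces \cite{Z}. There the parameters determine a formal distance distribution,
and hence a benchmark, whether or not a perfect code exists. A polynomial
minorant with contact at the Lloyd roots shows that a code attaining the
benchmark must have this distribution, so an arithmetic defect in the
distribution excludes equality. On the sphere, Gegenbauer zeros appear
in place of Lloyd roots. In this setting, the parameters that pass the arithmetic
test can be determined completely.

\runin{Potential bounds and the present existence problem}
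The spherical benchmark is known. It is the universal lower bound for the
potential of a design, due to Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova
\cite{BDHSS}, and its relation to stiffness is developed in \cite{Bor}. The
reduction of existence to the rationality of the quadrature weights is due to
Bannai, Kurihara, and Nozaki \cite{BKN}. We include short proofs of both steps.

Newton polygons were applied to Gegenbauer polynomials by Bannai and Damerell
\cite{BD} in their work on tight designs. Sawa and Uchida \cite{SU} used
discriminants to exclude certain quadratures with rational nodes. For recent
work on the irreducibility of Jacobi polynomials, which we do not use, see
\cite{ND}. Our main tool is Stieltjes' system of equilibrium equations for the
zeros \cite[Sec.~6.7]{Sz}, read modulo small powers of two. We also count
$p$-adic zeros one valuation at a time, as Lenstra did for lacunary polynomials
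\cite{Len}.

\runin{Parameter range}
The dimensions that admit an $m$-stiff configuration with $m\leq5$ were found in
\cite{BKN}. That paper also proves the conjecture for $6\leq m\leq10$, for
$n\leq120$, and when one of $m,n$ is fixed and the other is sufficiently large.
These results leave a region in which both parameters are unbounded. The proof
below covers all $m\geq6$ and $n\geq3$ and does not rely on the earlier cases.

\runin{Our contributions}
\begin{itemize}
\item There is no $m$-stiff configuration in $S^{n-1}$ for $n\geq3$ and $m\geq6$.
\item On these spheres, nine is the largest strength at which the covering bound
is attained.
\item In projective spaces, the strengths at which it is attained are bounded
independently of the dimension.
\end{itemize}

\runin{Organization}
Section~\ref{sec:main} contains the statements. Section~\ref{sec:red} reduces
them to a question about rational roots. Sections~\ref{sec:large}
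and~\ref{sec:cubic} answer it for $m\geq8$ and for $m=6,7$, respectively.
Section~\ref{sec:proj} treats projective spaces.

\section{Main results and notation}\label{sec:main}

Throughout, $n\geq3$.

\begin{theorem}[Parameters of stiff configurations]\label{thm:main}
The sphere $S^{n-1}$ contains an $m$-stiff configuration if and only if one of
the following holds:
\begin{enumerate}
\item $m\leq3$;
\item $m=4$ and $6(n+1)(n+2)$ is a square;
\item $m=5$ and $10(n+1)(n+4)$ is a square.
\end{enumerate}
\end{theorem}

For example, $(n,m)=(23,4)$ and $(4,5)$ occur.

\subsection{Designs and the formal distribution}

Let $M$ be $S^{n-1}$, or the projective space of dimension $n-1$ over the real
division algebra of dimension $d\in\{1,2,4,8\}$, with $n=3$ if $d=8$. Scale $M$
to have diameter $\pi$, and let $t(x,y)$ be the cosine of the distance. For fixed
$y$ and uniform $x$, the law $\mu$ of $t(x,y)$ has density proportional to
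$(1-t)^{A-1}(1+t)^{B_0-1}$, where
\[
 A=B_0=\frac{n-1}2\quad\text{(sphere)},\qquad
 A=\frac{(n-1)d}2,\quad B_0=\frac d2\quad\text{(projective space)}.
\]
All moments of $\mu$ are rational. A nonempty finite set $\C\subset M$ of size
$N$ is a \emph{$\tau$-design} if
$N^{-1}\sum_{x\in\C}p(t(x,y))=\int p\,d\mu$ for every $y\in M$ and every
polynomial $p$ of degree at most $\tau$.

For $\tau=2m-1$, let $T_\tau$ be the zero set of the orthogonal polynomial of
degree $m$ for $\mu$. For $\tau=2m$, let $T_\tau$ consist of $-1$ and the zeros
of the orthogonal polynomial of degree $m$ for $(1+t)\,d\mu$. Put
$t_\tau\triangleq\max T_\tau$. If $\ell_s$, $s\in T_\tau$, are the Lagrange
polynomials of $T_\tau$, the \emph{formal distribution} is
\begin{equation}\label{eq:w}
 w(s)\triangleq\int\ell_s\,d\mu,\qquad s\in T_\tau.
\end{equation}
These are the Gauss and Gauss--Radau weights. They are positive, and
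$\sum_sw(s)p(s)=\int p\,d\mu$ whenever $\deg p\leq\tau$ \cite[Sec.~3.4]{Sz}. The
Fazekas--Levenshtein bound states that every $\tau$-design satisfies
\begin{equation}\label{eq:FL}
 \min_{y\in M}\ \max_{x\in\C}\ t(x,y)\geq t_\tau .
\end{equation}

\subsection{Strictness of the covering bound}

\begin{corollary}[Spheres]\label{cor:sphere}
On $S^{n-1}$, inequality \eqref{eq:FL} is strict for every $\tau$-design if
$\tau\geq10$ or $\tau\in\{6,8\}$.
\end{corollary}

\begin{theorem}[Projective spaces]\label{thm:proj}
If a $\tau$-design in a projective space attains equality in \eqref{eq:FL}, then
$\tau\leq4$ for $d=1$, and $\tau\leq238$ for $d\in\{2,4,8\}$.
\end{theorem}

We do not expect the constant $238$ to be sharp. The arithmetic statement behind
Theorem~\ref{thm:main} concerns the Gegenbauer polynomial $g_m$, the orthogonal
polynomial of degree $m$ for the measure $\mu$ of $S^{n-1}$.

\begin{theorem}[Irrational squared zeros]\label{thm:zeros}
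If $n\geq3$ and $m\geq6$, then $g_m$ has a zero whose square is irrational.
\end{theorem}

\section{The benchmark and the arithmetic reduction}\label{sec:red}

\subsection{The polynomial minorant}

\begin{proposition}[Benchmark and equality; cf.\ \cite{FL,BDHSS,Bor}]
\label{prop:bench}
Let $f$ be continuous on $[-1,1]$, with $f^{(\tau+1)}>0$ on $(-1,1)$. For every
$\tau$-design $\C$ of size $N$ and every $y\in M$,
\begin{equation}\label{eq:bench}
 \frac1N\sum_{x\in\C}f(t(x,y))\geq\sum_{s\in T_\tau}w(s)f(s).
\end{equation}
The following are equivalent:
\textup{(a)} equality holds in \eqref{eq:bench};
\textup{(b)} $t(x,y)\leq t_\tau$ for all $x\in\C$;
\textup{(c)} $t(x,y)\in T_\tau$ for all $x\in\C$;
\textup{(d)} for each $s\in T_\tau$, exactly $Nw(s)$ points of $\C$ satisfy
$t(x,y)=s$.
\end{proposition}

\begin{proof}
Let $\omega$ be the monic polynomial of degree $\tau+1$ with a double zero at
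each interior node and, for even $\tau$, a simple zero at $-1$. It is nonnegative
on $[-1,1]$. Let $H$ be the Hermite interpolant of $f$ at these zeros, so that
$\deg H\leq\tau$. The remainder formula
$f(t)-H(t)=f^{(\tau+1)}(\xi)\,\omega(t)/(\tau+1)!$ shows that $H\leq f$, with
contact exactly on $T_\tau$. The average of $H(t(x,y))$ over $\C$ is
$\int H\,d\mu=\sum_sw(s)f(s)$. This proves \eqref{eq:bench} and the equivalence
of (a) and (c).

The polynomial $\omega(t)/(t-t_\tau)$ has degree $\tau$ and vanishes on $T_\tau$,
so its average over $\C$ is zero. It is negative on $[-1,t_\tau]\setminus T_\tau$.
Hence (b) implies (c). Averaging $\ell_s$ shows that (c) implies (d), and (d)
implies (b) because $\sum_sw(s)=1$.
\end{proof}

One may take $f(t)=-\sqrt{2-2t}$ on the sphere. Then \eqref{eq:bench} bounds the
mean Euclidean distance from $y$ to $\C$, and Corollary~\ref{cor:sphere} shows
when this bound is strict as well.

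Since $w(t_\tau)>0$, the implication from (b) to (d) proves \eqref{eq:FL}. It
also shows that equality in \eqref{eq:FL} makes all the numbers $w(s)$ rational.
We call $(M,\tau)$ \emph{admissible} when they are rational.

\subsection{Admissible parameters on the sphere}

\begin{lemma}[Existence criterion; cf.\ \cite{BKN}]\label{lem:exist}
The following are equivalent:
\textup{(i)} $S^{n-1}$ contains an $m$-stiff configuration;
\textup{(ii)} $(S^{n-1},2m-1)$ is admissible;
\textup{(iii)} every zero of $g_m$ has a rational square.
\end{lemma}

\begin{proof}
Put $\tau=2m-1$. The inner products of an $m$-stiff configuration with the unit
normal of its hyperplanes define a quadrature for $\mu$ of degree $2m-1$, with at
most $m$ nodes and with rational weights. The only quadrature of this degree with
at most $m$ nodes is the Gauss rule. Thus (i) implies (ii).

Assume (ii), and let $D$ be a common denominator of the weights. By \cite{SZ},
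the sphere $S^{n-2}$ contains a $\tau$-design. Fix $y$, and place $Dw(s)$
disjoint, rotated and rescaled copies of this design on each latitude
$x\cdot y=s$, $s\in T_\tau$. The mean of a polynomial of degree at most $\tau$
over the latitude $x\cdot y=t$ is a polynomial in $t$ of degree at most $\tau$.
The union is therefore a $\tau$-design, which proves (i).

By \eqref{eq:w} and the rationality of the moments, every automorphism $\sigma$
of $\overline\Q$ satisfies $\sigma(w(s))=w(\sigma s)$. Moreover, $1/w(s)$ is
proportional to $(1-s^2)g_m'(s)^2$ \cite[Sec.~15.3]{Sz}. This is the value at $s$
of Sonin's function
\[
 S(t)\triangleq m(m+n-2)g_m(t)^2+(1-t^2)g_m'(t)^2 .
\]
The function $S$ is even, and the differential equation of $g_m$ gives
$S'(t)=2(n-2)\,t\,g_m'(t)^2$. Hence $w(s)=w(s')$ if and only if $s'=\pm s$. So
$w(s)$ is fixed by every $\sigma$ if and only if $s^2$ is. This proves that (ii)
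and (iii) are equivalent.
\end{proof}

\subsection{The node polynomial}

Fix an integer $k\geq1$ and a positive $B\in\frac12\Z$. For $c\in\frac12\Z$, define
\begin{equation}\label{eq:P}
 P_c(y)\triangleq y^k\,{}_2F_1(-k,c;B;1/y)=\sum_{j=0}^k(-1)^ja_jy^{k-j},
 \qquad a_j\triangleq\binom kj\frac{(c)_j}{(B)_j},
\end{equation}
where $(c)_j=c(c+1)\cdots(c+j-1)$. Pfaff's transformation gives the symmetry
\begin{equation}\label{eq:sym}
 P_c(1-y)=(-1)^kP_{B-c}(y).
\end{equation}
With $Q_0\triangleq1-k-c$ and $Q_1\triangleq1-k-B+c$, comparison of coefficients
gives
\begin{equation}\label{eq:ode}
 y(y-1)P_c''+\bigl(Q_0(y-1)+Q_1y\bigr)P_c'=\kappa P_c,
 \qquad\kappa\triangleq k(k-1+Q_0+Q_1).
\end{equation}

For the sphere, put
\begin{equation}\label{eq:par}
 k\triangleq\lfloor m/2\rfloor,\qquad
 b\triangleq\begin{cases}1,&m\text{ even},\\3,&m\text{ odd},\end{cases}\qquad
 h\triangleq n+2k+b-3,
\end{equation}
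and take $B=b/2$, $c=h/2$. Then $g_m(t)$ is a constant multiple of
$t^{m-2k}\,{}_2F_1(-k,c;B;t^2)$ \cite[Sec.~4.7]{Sz}. The roots of $P_{h/2}$ are
therefore the numbers $1/s^2$, where $s$ runs over the positive zeros of $g_m$.

Given $k$ and $b\in\{1,3\}$, we call an arbitrary integer $h$ \emph{split} if
$P_{h/2}$ has $k$ distinct rational roots, none equal to $0$ or $1$. By
\eqref{eq:sym}, $h$ is split if and only if $b-h$ is split.
Theorem~\ref{thm:zeros} asserts that the integer $h$ in \eqref{eq:par} is not
split when $k\geq3$.

Let $v_p$ be the $p$-adic valuation, extended to $\overline\Q_p$ with $v_p(p)=1$.
The Newton polygon of $P_c$ is the lower convex hull of the points
$(j,v_p(a_j))$. An edge of slope $\sigma$ and horizontal length $l$ accounts for
exactly $l$ roots of valuation $\sigma$. The next lemma is an instance of the
classical $p$-adic Cauchy estimate for linear differential equations.

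\begin{lemma}[Separation at three]\label{lem:sep}
Let $y\neq0$ be a simple root of $P_c$ with $v_3(y-1)\leq0$. Then every other
root $y'$ satisfies $v_3(y'/y-1)\leq\frac12$.
\end{lemma}

\begin{proof}
The number $\eta\triangleq y/(y-1)$ is $3$-integral. By \eqref{eq:ode}, the
polynomial $F(\zeta)\triangleq P_c(y+y\zeta)/(yP_c'(y))$ satisfies $F(0)=0$,
$F'(0)=1$, and
\[
 F''=-\Bigl(\frac{Q_0}{1+\zeta}+\frac{Q_1\eta}{1+\eta\zeta}\Bigr)F'
 +\frac{\kappa\eta}{(1+\zeta)(1+\eta\zeta)}\,F .
\]
Both coefficients are power series with $3$-integral coefficients. Repeated
differentiation shows that every $F^{(j)}(0)$ is $3$-integral. Since
$v_3(j!)\leq(j-1)/2$, the linear term of $F(\zeta)$ has strictly smaller valuation
than all other terms when $\zeta\neq0$ and $v_3(\zeta)>\frac12$. So $F$ has no
such root.
\end{proof}

Let $\nu_-(h)$ and $\nu_+(h)$ be the numbers of roots of $P_{h/2}$ with negative
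and positive $3$-adic valuation.

\begin{corollary}[Shape of the $3$-adic polygon]\label{cor:three}
If $h$ is split, then every nonhorizontal edge of the $3$-adic Newton polygon has
integral slope and length at most two. Moreover,
\begin{equation}\label{eq:count}
 k\leq\nu_-(h)+\nu_+(h)+\nu_+(b-h)+1.
\end{equation}
\end{corollary}

\begin{proof}
Rational roots have integral valuations. By Lemma~\ref{lem:sep}, two roots of the
same nonzero valuation have ratio $-1$ modulo $3$, so there cannot be three. The
lemma also allows at most one root congruent to $-1$ modulo $3$. By
\eqref{eq:sym}, exactly $\nu_+(b-h)$ roots are congruent to $1$.
\end{proof}

\section{Configurations on at least eight hyperplanes}\label{sec:large}

We show that no integer is split when $k\geq4$. The prime two excludes all these
degrees except five, and the prime three excludes five.

\subsection{The prime two}

\begin{proposition}[The $2$-adic obstruction]\label{prop:two}
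Let $k\geq3$, and let $h$ be even and split. Then $k\in\{3,5\}$. If $k=3$, then
$v_2(h)=1$.
\end{proposition}

\begin{proof}
Write $v=v_2$. Here $c=h/2$ and $Q_0$ are integers, and $\beta\triangleq2Q_1$ is
odd. The monic polynomial
\begin{equation}\label{eq:scaled}
 2^{-k}P_c(2z)=\sum_{j=0}^k(-1)^j\binom kj
 \frac{(c)_j}{b(b+2)\cdots(b+2j-2)}\,z^{k-j}
\end{equation}
has $2$-integral coefficients, so its roots are distinct nonzero elements of
$\Z_2$. Evaluating \eqref{eq:ode} at a root gives Stieltjes' equation
\begin{equation}\label{eq:st}
 \sum_{x\neq z}\frac2{z-x}+\frac{Q_0}z=\frac\beta{1-2z},
\end{equation}
where $z$ and $x$ denote roots of \eqref{eq:scaled}. We call $v(z)$ the
\emph{level} of $z$, and write $r(z)$ for the number of roots of higher level.

\emph{Step 1: a level contains at most two roots.}
Suppose that level $l$ contains at least two roots. Choose two of them, $z$ and
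$z'$, with $\delta\triangleq v(z-z')$ maximal; then $\delta\geq l+1$. Every other
root $x$ satisfies $v(z-x)<\delta$ and $v(z'-x)<\delta$. This is clear if $x$ has
another level. If $x$ has level $l$, both valuations are at most $\delta$, and if
one were equal to $\delta$, the other would exceed $\delta$, because the residue
field has two elements.

Subtracting the equations \eqref{eq:st} for $z$ and $z'$ and multiplying by $z-z'$
gives
\[
 4-\sum_{x\neq z,z'}\frac{2(z-z')^2}{(z-x)(z'-x)}-\frac{Q_0(z-z')^2}{zz'}
 =\frac{2\beta(z-z')^2}{(1-2z)(1-2z')}.
\]
The sum and the right-hand side vanish modulo $8$. Hence
$v(Q_0)+2(\delta-l)=2$, so $Q_0$ is odd and $\delta=l+1$. Among three numbers of
valuation $l$, two agree modulo $2^{l+2}$. The level therefore contains only $z$
and $z'$. We call them a \emph{pair}, and note that
\begin{equation}\label{eq:pair}
 v(z+z')\geq l+2.
\end{equation}

\emph{Step 2: roots that are alone in their level.}
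For such a root $z$, the ratio $z/(z-x)$ is odd if $x$ has higher level and even
if $x$ has lower level. Multiplying \eqref{eq:st} by $z$ gives
\begin{equation}\label{eq:single}
 Q_0+2r(z)\equiv\frac{\beta z}{1-2z}\pmod4 .
\end{equation}
Suppose that $Q_0$ is even. By Step 1, all roots are alone. By \eqref{eq:single},
none has level zero, and $Q_0+2r(z)\equiv0\pmod4$ at every level at least two.
This congruence cannot hold for both $r(z)=0$ and $r(z)=1$. So at most one root
has level at least two, and $k\leq2$, a contradiction. Thus $Q_0$ is odd, and by
\eqref{eq:single} a root that is alone has level zero.

\emph{Step 3: there is no pair at level zero.}
For such a pair, add the two equations \eqref{eq:st}:
\[
 2\sum_{x\neq z,z'}\Bigl(\frac1{z-x}+\frac1{z'-x}\Bigr)+\frac{Q_0(z+z')}{zz'}
 =\frac\beta{1-2z}+\frac\beta{1-2z'}.
\]
All $z-x$ and $z'-x$ are odd. By \eqref{eq:pair}, the left-hand side is therefore
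$0$ modulo $4$. The right-hand side is $-2\beta\equiv2$ modulo $4$.

\emph{Step 4: at most one pair has level at least two.}
Let $z,z'$ be a pair at level $l\geq2$. Multiply their equations by $z/2$ and
$z'/2$ and add:
\[
 1+Q_0+\sum_{x\neq z,z'}\Bigl(\frac z{z-x}+\frac{z'}{z'-x}\Bigr)
 =\frac{\beta(z+z'-4zz')}{2(1-2z)(1-2z')}.
\]
By \eqref{eq:pair}, the right-hand side vanishes modulo $8$. The summand equals
\[
 \frac{2zz'-x(z+z')}{(z-x)(z'-x)}=2+\frac{x(z+z')-2x^2}{(z-x)(z'-x)} .
\]
If $v(x)<l$, the first fraction vanishes modulo $8$. If $v(x)>l$, the second one
does. Consequently,
\begin{equation}\label{eq:mod8}
 1+Q_0+2r(z)\equiv0\pmod8 .
\end{equation}
If there were two such pairs, then by Step 2 the two highest would have $r(z)=0$
and $r(z)=2$. These cannot both satisfy \eqref{eq:mod8}.

\emph{Step 5: conclusion.}
There is at most one root at level zero, at most one pair at level one, and at
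most one further pair. Hence $k\leq5$. If $k=3$, then $Q_0=-2-c$ is odd, so
$v(h)=1$.

Suppose that $k=4$. Then both pairs occur, and \eqref{eq:mod8} with $Q_0=-3-c$
gives $c\equiv-2\pmod8$. Evaluate \eqref{eq:scaled} at a root $z$ of level one,
modulo $64$. The term $z^4$ is congruent to $16$. So is the quadratic term
\[
 16\cdot\frac{3(c/2)(c+1)(z/2)^2}{b(b+2)},
\]
because $c/2\equiv c+1\equiv b(b+2)\equiv3\pmod4$. The cubic term has valuation
$6$, and the linear term has valuation at least $7$. The constant term is the
product of the roots and has valuation at least $6$. The total is $32$ modulo
$64$, a contradiction.
\end{proof}

Since $b$ is odd, one of $h$ and $b-h$ is even. Proposition~\ref{prop:two} thus
excludes all split integers for $k=4$ and for $k\geq6$.

\subsection{The prime three}

\begin{proposition}[The quintic case]\label{prop:five}
If $k=5$, no integer is split.
\end{proposition}

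\begin{proof}
Suppose that $h$ is split. The numbers $h,h+2,\ldots,h+8$ are nonzero because
$a_5\neq0$. Let $\alpha$ be the $3$-adic valuation of the first multiple of $3$
among them, and $\gamma$ that of the second, if there is one. In that case
$\min(\alpha,\gamma)=1$, since the two differ by $6$. No $\binom5j$ is divisible
by $3$, so \eqref{eq:P} gives the following valuations.
\[
\begin{array}{c|cc|ccccc}
\text{row}&b&h\bmod3&v_3(a_1)&v_3(a_2)&v_3(a_3)&v_3(a_4)&v_3(a_5)\\\hline
1&1&0&\alpha&\alpha-1&\alpha-1&\alpha+\gamma-1&\alpha+\gamma-3\\
2&1&1&0&\alpha-1&\alpha-1&\alpha-1&\alpha+\gamma-3\\
3&1&2&0&-1&\alpha-1&\alpha-1&\alpha-3\\
4&3&0&\alpha-1&\alpha-1&\alpha-1&\alpha+\gamma-3&\alpha+\gamma-3\\
5&3&1&-1&\alpha-1&\alpha-1&\alpha-3&\alpha+\gamma-3\\
6&3&2&-1&-1&\alpha-1&\alpha-3&\alpha-3
\end{array}
\]
We apply Corollary~\ref{cor:three} to each row.
\begin{enumerate}
\item If $\gamma=1$, the polygon is a single edge, which must be horizontal. If
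$\gamma\geq2$, all valuations are nonnegative and $v_3(a_3)=0$. Thus $\nu_-=0$ and
$\nu_+\leq2$.
\item The case $\alpha=\gamma=1$ gives slope $-1/5$, and $\alpha\geq3$ gives a
rising edge of length four. In the remaining cases, all valuations are
nonnegative and $a_4$ or $a_5$ is a unit. Thus $\nu_+\leq1$.
\item The first edge has slope $-1/2$, so this row is impossible.
\item The case $\alpha=\gamma=1$ gives slope $-1/4$. If $\gamma=1$ and
$\alpha\geq2$, there is a single edge, so $\nu_-=\nu_+=0$. If $\gamma\geq2$, then
$\nu_+\leq2$ as in row 1.
\item The first edge has length one and slope $-1$. The second has length at least
three and must be horizontal. Thus $\nu_-=1$ and $\nu_+\leq1$.
\item The case $\alpha=1$ gives an edge of slope $-1/3$, and $\alpha\geq3$ gives a
rising edge of length three. Thus $\alpha=2$ and $\nu_+=0$.
\end{enumerate}

We may interchange $h$ and $b-h$. If $b=1$, we may assume that they belong to
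rows 1 and 2. Then \eqref{eq:count} gives $5\leq0+2+1+1$. If $b=3$ and $3\nmid h$,
we may assume that they belong to rows 5 and 6, which gives $5\leq1+1+0+1$.
Otherwise both belong to row 4. Since $(h+6)+(3-h+6)=15$, we may assume that
$\gamma=1$ for $h$, which gives $5\leq0+0+2+1$. Each inequality is false.
\end{proof}

\section{Configurations on six or seven hyperplanes}\label{sec:cubic}

For $k=3$, the local conditions make $h$ and $h-b$ small multiples of cubes. We
finish with the following theorem of Nagell \cite{Nag}; see also
\cite[Ch.~24]{Mor}.

\begin{theorem}[Nagell]\label{thm:nagell}
Let $b\in\{1,3\}$, and let $\theta>\theta'\geq1$ be coprime squarefree integers
prime to $b$. Unless $(\theta,\theta',b)=(2,1,3)$, the equation
$\theta X^3+\theta'Y^3=b$ has at most one solution in nonzero integers.
\end{theorem}

The coefficients of the cubic $P_{h/2}$ are
\begin{equation}\label{eq:cubic}
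 (a_1,a_2,a_3)=\begin{cases}
 \bigl(3h,\ h(h+2),\ h(h+2)(h+4)/15\bigr),&b=1,\\
 \bigl(h,\ h(h+2)/5,\ h(h+2)(h+4)/105\bigr),&b=3.
 \end{cases}
\end{equation}

\begin{lemma}[Split integers are almost cubes]\label{lem:cube}
Let $k=3$, and let $h$ be split. Then $|h|=\theta x^3$ for positive integers
$\theta,x$ with $x\equiv1\pmod3$, where $\theta\mid6$ if $b=1$ and $\theta\mid70$
if $b=3$. If $b=3$, then also $v_5(h(h-3))=1$.
\end{lemma}

\begin{proof}
Let $p$ be a prime divisor of $h$, and put $\alpha=v_p(h)$. If $p=2$, then
$\alpha=1$ by Proposition~\ref{prop:two}.

If $p=3$, the polygon is a single edge of slope $(\alpha-1)/3$. By
Corollary~\ref{cor:three}, it is horizontal and $\alpha=1$. For $b=3$, the same
would hold for $3-h$, and \eqref{eq:count} would give $3\leq1$. So $3\nmid h$ when
$b=3$.

Let $p\geq5$. Then $v_p(a_1)=\alpha$ and $v_p(a_2)\geq v_p(a_3)$. Here
$v_p(a_3)=\alpha-1$ if $p$ divides the denominator in \eqref{eq:cubic}, and
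$v_p(a_3)=\alpha$ otherwise. Unless $(p,b,\alpha)=(5,3,1)$, both interior points
lie strictly above the segment from $(0,0)$ to $(3,v_p(a_3))$. Then $3$ divides
$v_p(a_3)$, and the rescaled cubic reduces modulo $p$ to $y^3-u$ with $u\neq0$.
This polynomial is separable and splits over $\mathbb F_p$, so $p\equiv1\pmod3$.
It follows that $3\mid\alpha$, except that $\alpha\equiv1\pmod3$ when
$(p,b)=(7,3)$. This proves the factorization of $|h|$.

Finally, let $b=3$. If $5\nmid h(h+2)$, the $5$-adic polygon begins with slope
$-1/2$, which is impossible. Hence $5$ divides exactly one of the split integers
$h$ and $3-h$. By the preceding paragraph, it does so to the first power.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Suppose that the integer $h$ in \eqref{eq:par} is split.
Propositions~\ref{prop:two} and~\ref{prop:five} leave only $k=3$, where
$h=n+3+b\geq6+b$. Applying Lemma~\ref{lem:cube} to $h$ and $b-h$, we obtain
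\begin{equation}\label{eq:thue}
 h=\theta x^3,\qquad \theta x^3-\theta'x'^3=b,\qquad x\equiv x'\equiv1\pmod3 .
\end{equation}
In particular, $\theta-\theta'\equiv b\pmod9$.

If $b=1$, then $\theta$ and $\theta'$ divide $6$, so $(\theta,\theta')$ is $(2,1)$
or $(3,2)$. In each case $x=x'=1$ solves \eqref{eq:thue}, and by
Theorem~\ref{thm:nagell} there is no other positive solution. Hence $h\leq3$, a
contradiction.

If $b=3$, then $h$ and $h-3$ are coprime, and their product is divisible exactly
once by each of $2$ and $5$. So $\theta\theta'\in\{10,70\}$. The congruence modulo
$9$ leaves
\[
 (\theta,\theta')\in\{(1,70),\ (2,35),\ (5,2),\ (10,7)\}.
\]
The first two are impossible because the cubes modulo $7$ are $0,\pm1$. In the
other two, Theorem~\ref{thm:nagell} again gives $x=x'=1$. Since $h\geq9$, we have
$h=10$. But then
\[
 P_{h/2}(y)=y^3-10y^2+24y-16=(y-2)(y^2-8y+8),
\]
which has two irrational roots.
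\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exist}, existence is equivalent to the splitting of $h$ in
\eqref{eq:par}. This holds automatically for $m\leq3$ and fails for $m\geq6$ by
Theorem~\ref{thm:zeros}. For $m=4$ and $m=5$, the quadratic $P_{h/2}$ has
discriminant $\frac83(n+1)(n+2)$ and $\frac8{45}(n+1)(n+4)$, respectively. These
are rational squares exactly in the stated cases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
For $\tau=2m-1$, equality in \eqref{eq:FL} makes the design $m$-stiff by
Proposition~\ref{prop:bench}, so $\tau\leq9$. The even case follows from known
results. If $\tau=2m$, only the point $-y$ can have $t(x,y)=-1$. Hence equality
forces $N=1/w(-1)$, which is the dimension of the space of polynomials of degree
at most $m$ on $S^{n-1}$. The design is then a tight $2m$-design. Bannai and
Damerell \cite{BD} proved that none exists for $n\geq3$ and $m\geq3$.
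\end{proof}

\section{Projective spaces}\label{sec:proj}

For $d\geq2$, the measure $\mu$ is not symmetric, and rational weights give only
nodes of degree at most two. Lemma~\ref{lem:sep} still bounds their number.

Let $d\in\{2,4,8\}$. Write $\tau=2k-1+\epsilon$ with $\epsilon\in\{0,1\}$, and put
\[
 B\triangleq B_0+\epsilon,\qquad c\triangleq k+A+B-1,\qquad
 u\triangleq(1+t)/2 .
\]
The numbers $A,B,c$ are integers, and $1\leq B\leq5$. The interior nodes are the
zeros of $\varphi(u)\triangleq{}_2F_1(-k,c;B;u)$. Their reciprocals are the roots
of $P_c$, which are therefore simple and different from $0$ and $1$.

\begin{lemma}[Quadratic nodes]\label{lem:quad}
If $(M,\tau)$ is admissible, every root of $P_c$ has degree at most two over $\Q$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:exist}, conjugate nodes have equal weights. It suffices to
show that no three interior nodes share a weight. By \cite[Sec.~15.3]{Sz}, the
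reciprocal of the weight is proportional to $u^{1+\epsilon}(1-u)\varphi'(u)^2$.
For $\epsilon=1$, this uses that the Radau weights multiplied by $u$ are the Gauss
weights of $u\,d\mu$.

Put $\lambda\triangleq kc$ and $\rho\triangleq2\lambda/(2\lambda+A+B-2)$, and define
\begin{align*}
 S_0&\triangleq\lambda\varphi^2+u(1-u)\varphi'^2,\\
 S_1&\triangleq uS_0+\rho\Bigl(u(1-u)\varphi\varphi'
 -\tfrac12\bigl(1-B+(A+B-2)u\bigr)\varphi^2\Bigr).
\end{align*}
At a zero of $\varphi$, we have $S_\epsilon=u^{1+\epsilon}(1-u)\varphi'^2$. The
equation $u(1-u)\varphi''+(B-(A+B)u)\varphi'+\lambda\varphi=0$ gives
\[
 S_0'=L\varphi'^2,\qquad S_1'=u\bigl(L+(1+\rho)(1-u)\bigr)\varphi'^2,
 \qquad L\triangleq1-2B+2(A+B-1)u .
\]
Both $L$ and $L+(1+\rho)(1-u)$ are affine functions with value $2A-1\neq0$ at
$u=1$. So $(0,1)$ splits into at most two intervals on which $S_\epsilon$ is
strictly monotone, and no value is taken three times.
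\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Let $d=1$. A $\tau$-design attaining \eqref{eq:FL} lifts to an antipodal spherical
$(2\tau+1)$-design. Since $t(x,y)=2(x\cdot y)^2-1$,
Proposition~\ref{prop:bench} places the lift on $\tau+1$ parallel hyperplanes.
Theorem~\ref{thm:main} gives $\tau\leq4$.

Let $d\geq2$, and write $v=v_3$. By Lemma~\ref{lem:quad}, each root of $P_c$ lies
in one of the three quadratic extensions $K$ of $\Q_3$, so its valuation lies in
$\frac12\Z$. The unit groups of the three rings $\mathcal O_K/3\mathcal O_K$ have
orders $8,6,6$. By Lemma~\ref{lem:sep}, at most $20$ roots with $v(y-1)\leq0$ have
any given valuation.

Suppose that $j\geq1$ roots have negative valuation. Then $v(a_j)\leq-j/2$. Since
$j!$ divides $(c)_j$, we also have
\[
 v(a_j)\geq-v\left(\binom{j+B-1}j\right)\geq-\log_3(j+4).
\]
Hence $j\leq3$.

Suppose next that $\nu\geq1$ roots have positive valuation. The rising edges
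occupy the steps $j\to j+1$ with $k-\nu\leq j<k$, and
\begin{equation}\label{eq:ratio}
 \frac{a_{j+1}}{a_j}=\frac{(k-j)(c+j)}{(j+1)(B+j)} .
\end{equation}
A product of $l$ consecutive nonzero integers has valuation at least $v(l!)$. Its
valuation is at most $v(l!)$ plus the largest valuation of a factor. Over a block
of consecutive steps, the product of the ratios \eqref{eq:ratio} therefore has
valuation at most $\max v(k-j)+\max v(c+j)$.

On the rising steps, $v(k-j)\leq\log_3\nu$. Also $v(c+j)\leq\log_3\nu$, with at
most one exception. Discard the edge containing the exceptional step, if there is
one. The remaining rising edges form at most two blocks, and they account for at
least $\nu-20$ roots, each of valuation at least $\frac12$. Thus
\[
 \frac{\nu-20}2\leq4\log_3\nu,
\]
which gives $\nu\leq48$.

The same argument applies to $P_{B-c}$. By \eqref{eq:sym}, at most $48$ roots of
$P_c$ have $v(y-1)>0$. At most $20$ roots have $v(y)=v(y-1)=0$. In total,
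$k\leq3+48+48+20=119$, and $\tau\leq2k\leq238$.
\end{proof}

\section{Conclusions and open problems}

On a sphere, a design of odd strength can attain the covering bound exactly when
the formal distribution is rational. Apart from the circle, this never happens
beyond strength nine. The argument is uniform in the dimension because the
equilibrium equations restrict the $2$-adic positions of rational nodes through
the parities of their coefficients. Three questions remain.

\begin{enumerate}
\item \emph{What is the true threshold in projective spaces?}
For $d\geq2$, Theorem~\ref{thm:proj} gives a bound but no classification. A first
step would be to decide whether rational weights force rational nodes.

\item \emph{What happens when one degree of strength is given up?}
A $(2m-2)$-design on $m$ parallel hyperplanes gives a quadrature from a
one-parameter family. Is $m$ bounded independently of $n\geq3$ for these designs?

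\item \emph{Is there an analogue in Hamming spaces?}
There the nodes are zeros of Krawtchouk polynomials. These satisfy a difference
equation in place of \eqref{eq:ode}, so the separation arguments used here do not
apply directly.
\end{enumerate}

\end{document}
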